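# Explosive percolation on the weighted planar stochastic lattice: a positive threshold and quasi-polynomial cluster sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study explosive bond percolation (EBP) under the product rule on the weighted planar stochastic lattice (WPSL), where it has so far been accessible only to simulation. We prove that the third moment of the cluster size distribution stays bounded up to a strictly positive density $p_*$, and that no cluster spans below $p_*$. If $p_*<1$, this moment diverges at least as fast as $(p_*-p)^{-2}$. For $0<p<p_*$, the fraction of sites in clusters of size at least $s$ lies between $e^{-(\log s)^{1.722}}$ and $e^{-(\log s)^{1.444}}$ for large $s$. The largest of the clusters on $N$ sites is therefore smaller than every power of $N$ and larger than every power of $\log N$. Random bond percolation (RBP) on the same lattice has at least a power-law tail at every $p>0$. The two models thus differ in the form of their cluster size distributions, and not only in the values of their critical exponents.

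## I. Introduction

In the percolation model of Broadbent and Hammersley [1], bonds are occupied at random and a spanning cluster appears at a critical density $p_c$. Achlioptas, D'Souza and Spencer [2] changed the order of occupation. Two bonds are proposed, and the one whose end clusters have the smaller product of sizes is occupied. The transition comes later and is so abrupt that it was named explosive.

On the complete graph, Riordan and Warnke proved that this transition is continuous [3]. They also proved that cluster sizes decay exponentially until the susceptibility blows up [4]. On lattices the evidence is numerical, from Ziff's work [5] to the high-precision study of Li, Wang and Deng [6]. Simulations on scale-free networks show that the product rule holds back hubs and can raise the threshold from zero [7,8]. In ordinary subcritical random graphs with power-law degrees, by contrast, the largest cluster is as large as the largest hub [9].

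The WPSL [10] is both planar and scale-free. Hassan and Rahman [11] simulated EBP on it and estimated $p_c=0.4021$, $\beta=0.0679$ and $\gamma=2.137$. They concluded that the small value of $\beta$ is the only thing that sets EBP apart from RBP. Later work on this family of lattices is also numerical [12]. As far as we know, it has not even been proved that $p_c>0$. The usual path-counting argument is unavailable because the degrees are unbounded and correlated.

In this article we prove that EBP on the WPSL has a subcritical phase, and we determine the form of its cluster size distribution there. The mechanism is that a bond of large product can be occupied only when its competitor also has a large product. The rarity of large clusters therefore limits their own growth. A lower bound comes from the reverse effect: adjacent hubs supply the competitors that allow still larger hubs to grow. The exponents are expressed through
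$$\theta=\sqrt2-1,\qquad b_*=\frac{1+\sqrt3}{2},\qquad q=\frac{b_*}{\theta}=3.2978\ldots$$

Section II collects the properties of the lattice that we need. Section III states and proves the results on percolation. Section IV compares the two models and lists what remains open.

Throughout, "whp" means with probability tending to one as the lattice grows. The notation $f\lesssim g$ means $f\le Cg$, and the positive constants $c,C$ may change from line to line.

## II. The WPSL and its hubs

Drop $n$ independent uniform *seeds* into the unit square. Each seed cuts the block containing it into four by a horizontal and a vertical line. The resulting $N=3n+1$ blocks are the sites, and blocks sharing a segment are joined by a bond. This graph is simple, connected and planar, so its number of bonds satisfies $N-1\le m\le3N$. We use free boundary conditions. The partition is the random point quadtree, and we borrow from its theory [13,14].

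A *box* is a rectangle that is a block at some stage. We write $|R|$ for the area of a box $R$ and $n_R$ for the number of seeds in it. We use three elementary facts.

- Given their seed counts, disjoint boxes contain independent affine copies of the WPSL.
- The splitting point of every box can be sampled in advance, after which each step only selects a block by area. Given splitting points outside $R$ and those of its ancestors, $n_R$ is stochastically at most $\mathrm{Bin}(n,|R|)$.
- A child of the unit square receives $\mathrm{Bin}(n-1,UV)$ seeds, where $U,V$ are independent and uniform on $[0,1]$.

### A. Conservation laws

Fix a point $z$ on a vertical side of the square, and follow the *chain* of nested boxes containing it. Let $l^-,l^+$ be the distances from $z$ to the ends of the current box's side, and let $y$ be the width of the box. At each split, one of $l^\pm$ is chosen with probability proportional to its length and multiplied by $U$, while $y$ is multiplied by $V$. Hence a split multiplies the expectation of
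$$(l^-l^+)^g\,y^{a}\quad\text{by}\quad\frac1{(1+g)(1+a)}.\tag{1}$$

The next lemma is a standard type of estimate for fragmentation. The conservation laws in (i) are due to Krapivsky and Ben-Naim [15]. For (ii), and for product profiles like (iii), see [13,14].

**Lemma 1.** Consider one of the following weighted families of blocks $B$.

(i) All blocks, with weight $h=x^ay^{a'}$, where $x,y$ are the side lengths and $(1+a)(1+a')=4$.

(ii) The blocks along one side of the square, with $h=|B|^\theta$.

(iii) The block at $z$, with $h=(l^-l^+)^gy^a$, where $(1+g)(1+a)=1$.

Assume all exponents exceed $-1$, and let $h_0$ be the initial weight. Then $\mathbb E\sum h=h_0$, and for each $j>0$,
$$\mathbb E\sum h|B|^j\lesssim h_0(1+n)^{-j},$$
uniformly in $z$.

*Proof.* In each case a split preserves the expected weight. A child's area is at most its parent's area times its uniform width factor. So a split multiplies the expectation of $h|B|^j$ by at most $1-c$. By Jensen's inequality, $F_n=h_0^{-1}\mathbb E\sum h|B|^j$ satisfies
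$$F_{n+1}\le F_n-c\,h_0^{-1}\,\mathbb E\sum h|B|^{j+1}\le F_n-cF_n^{1+1/j}.$$
Thus $F_n^{-1/j}$ increases by at least $c/j$ at each step. ∎

We draw four consequences.

**(a) Blocks are short.** Taking $h=x^7y^{-1/2}$ and $j=1/2$ gives $\mathbb E\sum x^{15/2}\lesssim n^{-1/2}$. So whp every side of every block is at most $n^{-1/16}$.

**(b) Junctions on a side.** Let $Z_n+1$ be the number of blocks along one side. Then
$$\mathbb EZ_n^r\lesssim n^{\theta r}\qquad(1\le r\le4).\tag{2}$$
For $r=1$, sum the bound $\mathbb E(Z_{i+1}-Z_i)=\mathbb E\sum|B|\lesssim(1+i)^{\theta-1}$. For integer $r\ge2$, expand $Z_n=1+Z'_{n_1}+Z''_{n_2}$, where $n_1,n_2$ are the counts of the two children on that side. Induction on $r$ gives $\mathbb EZ_n^r\le2\mathbb EZ_{n_1}^r+Cn^{\theta r}$. Since $2\mathbb E(n_1/n)^{\theta r}\to2/(1+\theta r)^2<1$, induction on $n$ proves (2). Other values of $r$ follow from Hölder's inequality.

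**(c) Typical areas.** For a large constant $L$, the expected number of blocks with area in $[1/(Ln),L/n]$ is $\gtrsim n$. The expected number of these along one side is $\gtrsim n^\theta$. To see this, use the weights $|B|$ and $|B|^\theta$. Larger blocks carry expected weight $O(1/L)$ by Lemma 1. Smaller ones carry $O(L^{-\theta})$, by $N=3n+1$ and (2).

**(d) Pockets.** A *pocket* is a box with exactly two seeds, the second lying in its upper-left child. Distinct pockets are disjoint. Apply (c) at step $\lfloor n/2\rfloor$. Each block counted there becomes a pocket with probability at least $c$. By (2) and the Paley–Zygmund inequality, for large $n$,
$$\mathbb P(\text{at least }cn^\theta\text{ pockets lie along the left side})\ge c.\tag{3}$$

### B. Moments of the degree

Let $d_v$ be the degree of site $v$.

**Lemma 2.** For each $r\in(3,q)$ there is a constant $D$ such that $\sum_vd_v^r\le DN$ whp.

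*Proof.* Put $b=\theta r\in(1,b_*)$. Since $2b^2-2b-1<0$, we can choose $g$ with
$$\frac{b-1}{2-b}<g<\frac b{1+b}.$$

*Step 1: junctions in an interval.* Let $I$ be an interval of length $\ell$ on a vertical side, and let $Z_I$ count the junctions inside it. We claim that for every $z\in I$,
$$\mathbb EZ_I^r\lesssim1+n^b\ell^{b+2g}\,[z(1-z)]^{-g}.\tag{4}$$
For $\ell\ge1/2$ this follows from (2). Otherwise, call a box along this side *long* if its side exceeds $2\ell$. Long boxes overlapping $I$ belong to the chains of the two endpoints of $I$. Let $J$ count those whose splitting height is in $I$. Let $\mathcal R$ be the set of their children along the side that overlap $I$ and are not long.

The variable $J$ has a geometric tail, uniformly in $I$. Indeed, consider the chain of the lower endpoint $w$. After the first split in $I$ we have $l^+\le\ell$, so $l^->\ell$ as long as the box is long. Each later split in $[w-\ell,w+l^+]$ falls below $w$ with probability at least $1/2$, and the box then ceases to be long. The upper endpoint is symmetric.

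A split outside $I$ contributes to $\mathcal R$ only when a chain ceases to be long, so $|\mathcal R|\le2J+2$. Condition on the splitting points of the long boxes. Then (2) and Minkowski's inequality give
$$\|Z_I\|_r\lesssim1+\Big\|\sum_{R\in\mathcal R}(n|R|)^\theta\Big\|_r.$$

Consider the $k$th box in the chain of an endpoint. It has a child in $\mathcal R$ only if it is long and $\min l^\pm\le3\ell$. In that case it has one with probability at most $4\ell/(l^-+l^+)$, and the child has area at most $2\ell y$. Moreover,
$$\frac{\ell}{l^-+l^+}\lesssim\Big[\frac{\ell^2}{(l^-+\ell)(l^++\ell)}\Big]^g.$$
The contribution of this box therefore has $r$th moment $\lesssim n^b\ell^{b+2g}\,\mathbb EG_k$, where
$$G_k=y^b[(l^-+\ell)(l^++\ell)]^{-g}.$$
Since $Ul+\ell\ge U(l+\ell)$, we have
$$\mathbb EG_k\le[(1-g)(1+b)]^{-k}[z(1-z)]^{-g}.$$
This decays geometrically in $k$. Summing the $L^r$ norms proves (4).

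*Step 2: the cost of one split.* The first seed creates four arms, each shared by two children. For every block side lying on an arm, take the $r$th power of the number of neighbours across it. Let $Y$ be the sum of these powers.

Rescale the two children sharing an arm to unit squares, with counts $n_1,n_2$. Apply (4) in the second child to the side of each block of the first. Put $2\mu=b+2g-1$, so that $\int_I(l^-l^+)^\mu dz=C\ell^{b+2g}$. The conditional expected contribution is then
$$\lesssim n^\theta+n^b\int_0^1[z(1-z)]^{-g}\,\mathbb E(l^-l^+)^\mu\,dz,$$
where $l^\pm$ refer to the block at $z$ in the first child.

By the choice of $g$, there is $j\in(b-1,1)$ with $j+2j/(1-j)\le2\mu$. For $h=(l^-l^+)^{j/(1-j)}y^{-j}$ we have $(l^-l^+)^\mu\le h|B|^j$. Lemma 1(iii) gives $\mathbb E(l^-l^+)^\mu\lesssim(1+n_1)^{-j}$. Finally, $\mathbb E(1+n_1)^{-j}\le n^{-j}\mathbb E(UV)^{-j}\lesssim n^{-j}$. Hence
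$$\mathbb EY\lesssim n^\kappa,\qquad\kappa=\max(\theta,b-j)<1.$$

*Step 3: summation.* Let $F(n)$ be the sum of the costs of all split boxes. Then $\sum d_v^r\le4^{r-1}F(n)$ and $\mathbb EF(n)\le Cn^\kappa+4\mathbb EF(n_1)$. Since $4\mathbb E(n_1/n)^\kappa\to4/(1+\kappa)^2>1$, induction gives $\mathbb EF(n)\le K(2n-n^\kappa)$ for a large $K$.

The variable $F(n)$ is a sum of at most $4N$ terms. Hölder's inequality and the same bound with exponent $r(1+\eta)<q$ give $\mathbb EF(n)^{1+\eta}\lesssim n^{1+\eta}$ for a small $\eta>0$.

Now stop the construction at step $\lfloor n^{(1-\kappa)/2}\rfloor$. The boxes split so far have expected total cost $o(n)$. By (a), whp each current block receives $n_i=o(n)$ further seeds, uniformly in $i$. Given these counts, the remaining costs are independent and have total mean at most $2Kn$. By the von Bahr–Esseen inequality [16], the centred $(1+\eta)$th moment of their sum is $\lesssim\sum n_i^{1+\eta}=o(n^{1+\eta})$. So $F(n)\le3Kn$ whp. ∎

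### C. Pairs of hubs

In a pocket, consider the lower-left child of the upper-left child. It has three neighbours inside the pocket and meets the pocket's boundary only on the left. If the left side of the pocket lies within the right side of a block, we call this degree-four site a *satellite* of that block.

A *$k$-pair* consists of the two right-hand children of a box, when both are blocks with at least $k$ satellites each. We call these two blocks hubs. They are joined by a bond.

**Lemma 3.** For each $\delta\in(0,1)$ there is $c>0$ such that whp, for all $1\le k\le n^{1/200}$, there are at least $cNk^{-q-\delta}$ $k$-pairs.

*Proof.* Set $g=1/\sqrt3$ and $b=b_*$, so that $(1+g)(2-b)=(1-g)(1+b)=1$. Take $\varepsilon$ small and $\lambda$ large, and let $A=e^{\lambda+2(1+g)^2\lambda}$. Consider two independent unit lattices sharing a vertical side, each with between $A/K$ and $KA$ seeds for a constant $K$. Fix $z\in[1/3,2/3]$ on that side.

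*Step 1: a rare geometry.* By (1), we may tilt the law of the left chain at $z$ by the martingale $(l^-l^+)^gy^{1-b}$. We tilt the right chain by $(l^-l^+)^{-g}y^b$. The increments of $-\log(l^-l^+)$ and of $-\log y$ become independent exponentials. Their means are $1/(1+g)$ and $1+g$ on the left, and $1/(1-g)$ and $1-g$ on the right.

The larger of $l^\pm$ is still the more likely to be reduced. Thus $\log^2(l^-/l^+)$ has drift bounded above, and $\log(l^-/l^+)=o(\lambda)$ in probability after $O(\lambda)$ splits.

Run the left chain for $\lfloor2(1-\varepsilon)(1+g)\lambda\rfloor$ splits, reaching a box $P$. Run the right chain for $\lfloor2(1-g)\lambda\rfloor$ splits, reaching $P'$. With tilted probability tending to one,
$$P:\quad l^\pm=e^{-(1-\varepsilon)\lambda+o(\lambda)},\quad|P|=A^{-1+\varepsilon+o(1)};$$
$$P':\quad l^\pm=e^{-\lambda+o(\lambda)},\quad A|P'|=e^{8g\lambda+o(\lambda)}.$$
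In particular, the side of $P'$ lies within that of $P$. Undoing the tilt shows that this event has probability at least
$$e^{-2(b-1)(1+g)^2\lambda+2b(1-g)^2\lambda-O(\varepsilon\lambda)}=Ae^{-\lambda-8gb\lambda-O(\varepsilon\lambda)}.$$

*Step 2: producing a pair.* Require that $P'$ and its upper-left child be split in their central ninths. This places three boxes of comparable area along the side of $P'$. Require also that $P$ be split at a height within the middle one of these, and so close to the common side that its two right-hand children have total area at most $1/A$. These conditions cost a factor $e^{-O(\varepsilon\lambda)}$.

We have prescribed $O(\lambda)$ splits, all in boxes of area at least $A^{-1+\varepsilon/2}$. They therefore occur within $o(A)$ steps whp. With probability at least $c$, the two thin children of $P$ receive no seed. By (3), with probability at least $c$ the top and bottom boxes of $P'$ each have $k=e^{(8g\theta-\varepsilon)\lambda}$ pockets along the common side. We then have a $k$-pair.

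Integrate over $z$. A given pair is counted on a set of length at most $e^{-\lambda+O(\varepsilon\lambda)}$. So the expected number of $k$-pairs is at least
$$Ae^{-8gb\lambda-O(\varepsilon\lambda)}\ge Ak^{-q-\delta}$$
for small $\varepsilon$ and large $k$. Note also that $A\le k^4$.

*Step 3: counting in the whole lattice.* For $n\ge2k^4$, apply (c) at step $\lfloor n/A\rfloor$. With probability at least $c$, the two upper children of each block counted there form the setting above. So the expected number of $k$-pairs is $\gtrsim nk^{-q-\delta}$.

For concentration, stop at step $\lfloor\sqrt n\rfloor$. By (a), whp every block receives $n_i\le2n^{15/16}$ further seeds. Blocks with $n_i<2k^4$ receive $o(n)$ seeds in total. Given the $n_i$, the total number of $k$-pairs internal to these blocks has mean $\gtrsim nk^{-q-\delta}$ and variance at most $\sum n_i^2\le2n^{31/16}$. Chebyshev's inequality bounds the failure probability by $Ck^{2q+2\delta}n^{-1/16}$. The sum over $k\le n^{1/200}$ tends to zero. Bounded values of $k$ follow by monotonicity. ∎

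These two lemmas locate the divergence of the degree moments at $r=q$. The fitted degree exponent of [10] is larger than $q+1$, and we make no use of it.

## III. The product rule on the WPSL

The *product* of a bond is the product of the sizes of the clusters at its two ends. As in [11], this also applies when both ends lie in one cluster. At each step we draw a uniform ordered pair of distinct empty bonds and occupy the one with the smaller product. The first wins a tie. Density $p$ means step $\lfloor pm\rfloor$. In RBP each step occupies a uniform empty bond.

Let $n_s$ now denote the number of clusters of size $s$ per site, and let $s_{\max}$ be the largest cluster size. Let $W(p)$ be the probability that a cluster joins opposite sides of the square. Put
$$M(s)=\sum_{t\ge s}t\,n_t,\qquad\chi=\sum_ss^3n_s.$$
Both increase with the step. In the spirit of the blow-up time of [4], define for EBP
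$$p_*=\sup\{p<1:\chi(p)\text{ is bounded in probability as }n\to\infty\}.$$
Finally, define $\alpha_-=1.444\ldots$ and $\alpha_+=1.721\ldots$ by
$$q^{-1/\alpha_-}+(q-1)^{-1/\alpha_-}=1,\qquad\alpha_+=\log_2q.$$

**Theorem 1.** For EBP, $p_*>0$, and $W(p)\to0$ for every $p<p_*$. Moreover, for each $\bar p<1$ there is $c>0$ with the following property. If $L$ is a constant, $\chi(p)\le L$ whp, and $p'=p+cL^{-1/2}\le\bar p$, then $\chi(p')\le2L$ whp.

**Theorem 2.** Let $0<p<p_*$, $1<\alpha<\alpha_-$, $\alpha'>\alpha_+$ and $\varepsilon>0$. There is $s_0$ such that, for large $n$, EBP satisfies the following with probability at least $1-\varepsilon$:
$$M(s)\le e^{-(\log s)^\alpha}\quad\text{for all }s\ge s_0,\tag{5}$$
$$M(s)\ge e^{-(\log s)^{\alpha'}}\quad\text{for }s_0\le s\le e^{(\log N)^{1/\alpha'}}.\tag{6}$$
Consequently, whp,
$$(\log N)^{1/\alpha'}\le\log s_{\max}\le(\log N)^{1/\alpha}.$$

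**Theorem 3.** Let $0<p<1$ and $\delta,\varepsilon>0$. There is $c>0$ such that, for large $n$, RBP satisfies
$$M(s)\ge cs^{1-q-\delta}\quad\text{for all }1\le s\le cn^{1/200}$$
with probability at least $1-\varepsilon$.

### A. Growth rate of large clusters

Fix $r\in(3,q)$ and a lattice satisfying the conclusion of Lemma 2. Consider only steps $i\le\bar pm$, and write
$$\rho=1-\frac1r>\frac23,\qquad\zeta=\frac\rho{1+\rho}\in\Big(\frac\rho2,\frac12\Big).$$

Let $NE(a,b)$ count the bonds, occupied or not, whose end clusters both have size at least $a$, with at least one of size at least $b$. Let $NQ(x)$ count the bonds with product at least $x$. A planar graph has at most three edges per vertex. This fact and Hölder's inequality give, for all $a,b,x>0$,
$$E(a,b)\lesssim\min\{M(a),M(b)^\rho\},\qquad Q(x)\lesssim M(a)+M(x/a)^\rho.\tag{7}$$

An empty bond of product $x$ can win only against a competitor of product at least $x$. Hence
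$$\mathbb P(\text{it is occupied at the next step}\mid\text{past})\lesssim Q(x)/N.\tag{8}$$

For $s$ a power of two, define the increasing process
$$\Gamma(s)=\sum_{a=1,2,4,\dots,s}a\,E(a,s/2)\,Q(as/2).$$

**Lemma 4.** For a stopping time $T\le\bar pm$ and constants $u,K>0$,
$$\mathbb P\big(\Gamma_{T-1}(s)\le u,\ M_T(2s)>Ku\big)\lesssim1/K.$$

*Proof.* Let $\Psi=\sum_t(t-s)_+n_t$. It starts at zero and satisfies $M(2s)\le2\Psi$. Merging clusters of sizes $a\le b$ raises $\Psi$ by at most $\min(a,s)/N$, and only if $b>s/2$. Group the bonds dyadically by $\min(a,s)$. By (8), the drift of $\Psi$ is $\lesssim\Gamma(s)/N$. Stop at $T$ or when $\Gamma(s)$ first exceeds $u$. The stopped value has expectation $\lesssim u$, and Markov's inequality applies. ∎

**Lemma 5.** Let $\Lambda\ge2$, $\Lambda'<3\rho\Lambda/2$ and $K,\varepsilon>0$. There is $K'$ such that, outside an event of probability $\varepsilon$, the bound $M_{T-1}(s)\le Ks^{-\Lambda}$ for all $s\ge1$ implies $M_T(s)\le K's^{-\Lambda'}$ for all $s\ge1$.

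*Proof.* Taking $a=x^\zeta$ in (7) gives $Q(x)\lesssim x^{-\Lambda\zeta}$. The terms of $\Gamma_{T-1}(s)$ are therefore
$$\lesssim a(as)^{-\Lambda\zeta}\min\{a^{-\Lambda},s^{-\Lambda\rho}\}.$$
This is largest at $a=1$ or at $a=s^\rho$, where it equals $s^{-\Lambda(\rho+\zeta)}$ and $s^{-\rho(2\Lambda-1)}$ respectively. Both are at most $s^{-3\rho\Lambda/2}$. So $\Gamma_{T-1}(s)\lesssim(1+\log s)s^{-3\rho\Lambda/2}$. Apply Lemma 4 at each dyadic $s$, with its constant equal to a large multiple of a small power of $s$, and sum the failure probabilities. ∎

Since $3\rho/2>1$, Lemma 5 strictly improves the exponent. This is why we need a degree moment of order greater than three.

### B. Threshold: the third moment $\chi(p)$

We prove the last assertion of Theorem 1. It is an analogue of the Aizenman–Newman differential inequality [17], with the second choice in (8) taking the place of independence.

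Suppose $\chi\le S^2$, so that $M(s)\le(S/s)^2$. Merging clusters of sizes $a\le b$ adds at most $6ab^2/N$ to $\chi$. By (8), the drift of $\chi$ is
$$\lesssim\frac1N\sum_{a\le b\ \text{dyadic}}ab^2E(a,b)\,Q(ab).$$
The terms with $b\le S$ sum to $O(S^3)$. For the others, write $a=Su$ and $b=Sv$. Then (7) gives $E\lesssim\min\{u^{-2},v^{-2\rho}\}$ and $Q\lesssim(uv)^{-2\zeta}$. These terms contribute at most a constant times
$$S^3\sum_{v>1}v^{2-2\zeta}\sum_uu^{1-2\zeta}\min\{u^{-2},v^{-2\rho}\}\lesssim S^3\sum_{v>1}v^{2-3\rho}\lesssim S^3.$$
All sums run over geometric sequences of ratio two. Thus the drift is at most $CS^3/N$, with $C$ independent of $S$.

Let $T$ be the earlier of $\lfloor p'm\rfloor$ and the first step with $\chi>2L$. For small $c$, the total drift between densities $p$ and $p'$, stopped at $T$, is at most $L/2$.

It remains to control the fluctuations. Lemma 5 with $\Lambda=2$ applies at $T$, and $M(s_{\max})\ge s_{\max}/N$. Hence $s_{\max}\le N^{1/3-\eta}$ whp at step $T$, for some $\eta>0$. So whp no increment of $\chi$ up to $T$ exceeds $N^{-3\eta}$.

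Truncate the increments at this value. The martingale part of their sum has variance at most $N^{-3\eta}L/2$, which tends to zero. Therefore $\chi_T\le3L/2+o(1)<2L$ whp, as required. Starting from $\chi(0)=1$, we obtain $p_*>0$.

If $p_*<1$, it follows that for some $c>0$ and all $p<p_*$ close enough to $p_*$,
$$\limsup_{n\to\infty}\mathbb P\big(\chi(p)>c(p_*-p)^{-2}\big)>0.\tag{9}$$
Otherwise $\chi$ would remain bounded beyond $p_*$.

### C. Cluster size distribution and spanning probability $W(p)$

Let $p<p_*$. Then $M(s)\le\chi s^{-2}$ with $\chi$ bounded in probability. Repeated use of Lemma 5 gives the following. For every $\Lambda$ and $\varepsilon$ there is $s_1$ such that, with probability at least $1-\varepsilon$,
$$M(s)\le s^{-\Lambda}\quad(s\ge s_1).\tag{10}$$

Given $\alpha<\alpha_-$, choose $r<q$ and then $\lambda$ so that
$$r^{-1/\alpha}<\lambda<1-(r-1)^{-1/\alpha}.$$
Then $\omega=\min\{\lambda^\alpha,\rho(1-\lambda)^\alpha\}$ exceeds $1/r$. So $2\eta=\rho+\omega-1$ is positive. Use (10) with $\Lambda=3/\eta$. For a large power of two $s_2$, define
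$$\varphi(s)=\exp\big[-\Lambda(\log s_2)^{1-\alpha}(\log s)^\alpha\big].$$
By (10), $M\le\varphi$ on $[s_1,s_2]$.

Suppose $M\le\varphi$ at all dyadic points of $[s_1,s]$, where $s\ge s_2$ is dyadic. By (7),
$$\Gamma(s)\lesssim s\,M(s/2)^\rho\Big[M\big((s/2)^\lambda\big)+M\big((s/2)^{1-\lambda}\big)^\rho\Big]\lesssim s\,\varphi(2s)^{\rho+\omega-o(1)}.$$
The $o(1)$ comes from constant factors inside the logarithms. It tends to zero as $s\to\infty$, independently of $s_2$. For large $s_2$ the exponent is thus at least $1+\eta$. Also $\varphi(2s)^\eta\le s^{-3}$, so
$$\Gamma(s)\lesssim s^{-2}\varphi(2s).$$

By Lemma 4, the induction fails at $2s$ with probability $O(s^{-2})$. These probabilities sum to less than $\varepsilon$ when $s_2$ is large. Since $\alpha<\alpha_-$ was arbitrary, the constant in $\varphi$ can be absorbed into the exponent. This proves (5).

The upper bound on $s_{\max}$ follows from $M(s_{\max})\ge1/N$. By (a), whp a spanning cluster would need at least $n^{1/16}$ blocks. Hence $W(p)\to0$, which completes the proof of Theorem 1.

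### D. Lower bound: the largest cluster

We now prove (6), which in fact holds for every $p\in(0,1)$. Fix a lattice as in Lemma 3, and put $q'=q+\delta$.

We need a survival estimate. Given $L$ disjoint sets of at most three bonds each, with probability at least $1-C/L$ at least $c_1L$ of them are still entirely empty at density $p$. Here $c_1>0$ depends only on $p$. Indeed, their number $X_i$ drops by one with conditional probability at most $CX_i/m$. So $X_i(1-C/m)^{-i}$ is a submartingale whose martingale part has variance $O(L)$, and Chebyshev's inequality applies.

With a constant $C_1$ fixed below and a large constant $K$, define
$$x_0=1,\qquad x_{j+1}=(x_j+1)^2,\qquad i_j=\lfloor pm(1-2^{-j})\rfloor,$$
$$\Phi_0=\frac2{1-p},\qquad k_j=\lceil K8^jx_j\Phi_j\rceil,\qquad\Phi_{j+1}=C_1k_j^{q'}.$$
Let $\mathcal A_j$ be the event that at least $N/\Phi_j$ bonds have product at least $x_j$ at step $i_j$ and are still empty at density $p$. The event $\mathcal A_0$ is certain. We pass from $\mathcal A_j$ to $\mathcal A_{j+1}$ as long as $k_j\le n^{1/200}$.

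Consider a hub in a $k_j$-pair. With probability at least $1-C/k_j$, at least $c_1k_j$ of its satellites keep their other three bonds empty up to density $p$. Each such satellite is either isolated or in the hub's cluster.

Suppose that at some step the following three conditions hold:

- the hub's cluster has size at most $x_j$;
- at least $c_1k_j$ satellites have their other three bonds empty;
- at least $N/\Phi_j$ empty bonds have product at least $x_j$.

Then at least $c_1k_j/2$ satellites are isolated. A bond to one of them is occupied if it is drawn first and one of those $N/\Phi_j$ bonds is drawn second. So the cluster grows at that step with probability at least $ck_j/(m\Phi_j)$.

Between steps $i_j$ and $i_{j+1}$, compare the number of growth steps with a binomial variable of mean at least $cK4^jx_j$. Chebyshev's inequality gives
$$\mathbb P(\mathcal A_j\text{ holds and the hub's cluster has size}\le x_j\text{ at step }i_{j+1})\le\frac C{K4^j}.$$

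Select $L_j=\lceil cNk_j^{-q'}\rceil\ge\sqrt n$ of the $k_j$-pairs. By the survival estimate, at least $c_1L_j$ of the bonds joining their two hubs remain empty. By Markov's inequality, on $\mathcal A_j$ fewer than $c_1L_j/2$ pairs contain a hub that fails to exceed size $x_j$. These two statements fail with total probability $O(n^{-1/2}+K^{-1}4^{-j})$.

If both hubs of a pair exceed size $x_j$, the bond between them has product at least $x_{j+1}$. For a suitable $C_1$ we therefore obtain both $\mathcal A_{j+1}$ and
$$M(x_j)\ge1/\Phi_{j+1}.$$
There are $O(\log\log n)$ levels, so the total failure probability is $O(1/K)+o(1)$.

For $j\ge1$, $\log x_j$ is of order $2^j$. Since $q'>2$, the recursion gives $\log\Phi_j=O(q'^j)$. Hence
$$M(s)\ge\exp\big[-C(\log s)^{\log_2q'}\big]$$
for $s\ge2$ up to the last level. At that level $\log x_j\gtrsim(\log n)^{1/\log_2q'}$. Choosing $\delta$ with $\log_2q'<\alpha'$ proves (6) and the lower bound on $s_{\max}$. This completes the proof of Theorem 2.

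### E. Random bond percolation

Given $s$, take $k=\lceil Ks/p\rceil$ with $K$ large. In RBP, the number of occupied bonds from a hub to $k$ specified satellites is hypergeometric with mean at least $(1-o(1))Ks$. It is below $s$ with probability at most $e^{-Ks/8}$.

By Markov's inequality, at least half of the hubs in $k$-pairs are joined to $s$ satellites, except with probability $2e^{-Ks/8}$. Distinct hubs have distinct satellites. Lemma 3 then gives $M(s)\gtrsim s\cdot s^{-q-\delta}$. Summing the failure probabilities over $s$ proves Theorem 3.

Since $\sum_tt^4n_t\ge s^3M(s)$ and $q<4$, the fourth moment in RBP diverges at every $p>0$.

| Quantity | RBP, any $0<p<1$ | EBP, $0<p<p_*$ |
|---|---|---|
| $M(s)$ for large $s$ | at least $s^{-2.298}$ | between $e^{-(\log s)^{1.722}}$ and $e^{-(\log s)^{1.444}}$ |
| Largest cluster | at least a power of $N$ | between $e^{(\log N)^{0.58}}$ and $e^{(\log N)^{0.70}}$ |
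| $\sum_ss^kn_s$ | diverges for $k\ge4$ | bounded for every $k$ |

*Table I. The two models on the WPSL, in the ranges of $s$ and the probabilistic senses given in Theorems 2 and 3.*

## IV. Summary and discussion

We have proved that EBP on the WPSL has a subcritical phase, so its spanning threshold satisfies $p_c\ge p_*>0$. All moments $\sum s^kn_s$ with $k\ge3$ have the same threshold $p_*$. In RBP the threshold of every moment with $k\ge4$ is zero. This is a rigorous form of the delay caused by the product rule.

The subcritical law is of a different kind from both known ones. It is neither the exponential law of the product rule on the complete graph [4] nor the power law that hubs produce in ordinary percolation. The conclusion of [11] that only $\beta$ distinguishes EBP from RBP therefore does not extend away from the critical point.

Theorem 1 also constrains the transition itself. A spanning cluster cannot appear while $\chi$ stays bounded. Under the scaling hypothesis of [11], $p_*=p_c$ and $\chi\sim(p_c-p)^{-(2\gamma+\beta)}$. Equation (9) then gives $2\gamma+\beta\ge2$, which the numerical value $4.34$ satisfies. The arguments for (5), (9) and $p_*>0$ use only connectedness, planarity and a bounded degree moment of some order $r>3$. They apply to every such sequence of graphs, including the square lattice, with $r$ in place of $q$.

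We have not proved that $p_*<1$, that $p_*=p_c$, or that the order parameter is continuous. Nor have we determined the critical exponents. A gap also remains between $\alpha_-$ and $\alpha_+$. The bound (7) allows clusters of very different sizes to be adjacent as often as planarity permits. We expect this to be wasteful on the WPSL, and we conjecture that the true exponent is $\log_2q$.
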